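\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\NN}{\mathcal N}
\newcommand{\tp}{{\mathsf T}}

\begin{document}
\title{Stability of Frozen-In Stresses and a $T^{4/3}$ Law
for the Harmonic Specific Heat of Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schirmacher and Ruocco have attributed the low-temperature specific
heat of glasses to harmonic vortex modes around frozen-in stresses,
with a density of states (DOS) that is flattened by hybridization with
the waves. We show that this flattening is incompatible with a stable
harmonic energy, and that the same description contains another
mechanism for an anomalous exponent. If the vortex patterns overlap,
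the stresses form a matrix, which must be positive as a whole. We solve
this constrained problem exactly for vortex filaments with a flat
stress distribution. The excess DOS crosses over from $\omega$ to
$\omega^{1/3}$, and the specific heat from $T^2$ to $T^{4/3}$. We
obtain the DOS in closed form for strong overlap, and error bounds for
any number of overlapping modes. The exponent $4/3$ does not depend on
the range of the overlap and also holds for Gaussian stresses. It is
close to the value 1.3 measured in dry vitreous silica.
\end{abstract}
\maketitle

Below about 1 K a glass stores much more heat than its sound waves can
account for \cite{zeller,ramos}. The excess is usually described by a
power law $C(T)\sim T^\alpha$ with $\alpha$ somewhat larger than one.
In vitreous silica Lasjaunias {\it et al.} found $\alpha\approx1.3$ for
a sample nearly free of OH groups, and $\alpha\approx1.2$ for an
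OH-rich one \cite{lasjaunias}.

The tunneling model \cite{tls} gives $\alpha=1$, unless an energy
dependence is put into its distribution of level splittings. Like the
soft-potential and interacting-defect models \cite{soft}, it rests on
anharmonicity. Among harmonic excitations, the quasilocalized modes
have a density of states (DOS) $g(\omega)\sim\omega^4$
\cite{gurarie,lerner21} and contribute only a $T^5$ term. Marginal
random matrices of the Wishart type have a constant DOS
\cite{beltukov}, which leads to $\alpha=1$ \cite{baggioli}.

Recently Schirmacher and Ruocco \cite{sr} proposed a harmonic origin
for exponents between 1 and 2. They start from vortexlike modes whose
stiffness is a local frozen-in stress $\sigma$ \cite{alexander,ghet}.
For independent scalar stresses with a flat distribution, restricted by
stability to $\sigma>0$, they obtain the excess DOS
\be\label{srdos}
\Delta g(\omega)=\frac{n_\eta\,\omega}{\sqrt{1+(\omega/\omega_0)^2}}\,.
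\ee
The numerator is the DOS of the uncoupled vortices. The denominator,
which bends $\alpha$ from 2 toward 1, is ascribed to hybridization with
the waves. Intermediate exponents arise only as apparent slopes in this
crossover.

Here we first treat the hybridization to all orders and find that it
cannot produce this denominator. We then drop the assumption of
independent scalar stresses and impose stability on all vortex modes
together. For modes arranged along filaments this gives a true power
law with $\alpha=4/3$, without tuning to a critical point. The
derivations are given in the End Matter.

Let $u$ be the elastic displacements (with a Debye cutoff) and $\eta$
the amplitudes of the vortex patterns. The kinetic energy is
$\frac12\rho_m|\dot u|^2+\frac12\zeta|\dot\eta|^2$, with the mass
density $\rho_m$ and the moment-of-inertia density $\zeta$. The
potential energy is
\begin{align}
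\mathcal E&=\tfrac12u\cdot Ku+\tfrac12\eta\cdot S\eta+\eta\cdot SBu
\nonumber\\
&=\tfrac12u\cdot K_0u+\tfrac12(\eta+Bu)\cdot S(\eta+Bu)\,.
\label{energy}
\end{align}
Here $K$ contains the elastic moduli, $S$ is the stress matrix, and
$(Bu)_\ell$ is the strain at pattern $\ell$ times a coupling $\gamma$.
The matrix $K_0=K-B^\tp SB$ contains the relaxed (static) moduli.
Stability means $S\ge0$ and $K_0\ge0$.

For $S={\rm diag}(\sigma_\ell)$ this is the model of Ref.~\cite{sr},
apart from one sign. In Eq.~(4) of that paper the coupling appears as
$+\gamma\sigma\nabla\eta$ in one equation of motion and as
$+\gamma\sigma\nabla\cdot u$ in the other. The adjoint of the gradient
is minus the divergence, so these terms have opposite signs if they
derive from an energy. With equal signs the squared vortex frequency is
raised to $(\sigma/\zeta)(1+\gamma^2\sigma/\mu)$, where $\mu$ is the
shear modulus. This is the origin of Eq.~(\ref{srdos}), with
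$\omega_0^2=\mu/4\zeta\gamma^2$.

In fact, every stable realization of (\ref{energy}) obeys (Appendix A)
\be\label{peierls}
C(T)\ge C(T)\big|_{B=0}
\ee
at all temperatures and couplings. Equation (\ref{srdos}), added to the
Debye DOS, gives the opposite inequality. Moreover, stability requires
$\sigma_\ell/\zeta\le4\omega_0^2$, so the plateau at
$\omega\gg\omega_0$ comes from stresses that make the solid unstable.

The actual effect of the waves can be bounded on both sides. Let
$\Omega$ be the largest frequency with
$\zeta\Omega^2|Bu|^2\le u\cdot K_0u$ for all $u$. Let $\omega_j$ be the
exact eigenfrequencies and $\tilde\omega_j$ those of the two separate
systems $K_0/\rho_m$ and $S/\zeta$, both lists in increasing order.
Then (Appendix A)
\be\label{decouple}
|\omega_j^2-\tilde\omega_j^2|\le\frac{\omega_j}{\Omega}\,
\tilde\omega_j^2\,.
\ee
From now on we regard $K_0$, which fixes the measured sound velocities,
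as given. For $\gamma\sim1$ and patterns a few molecules across,
$\Omega$ lies in the THz range. Far below $\Omega$ the spectrum
consists of the waves and the eigenvalues of $S/\zeta$. Any anomaly
must therefore come from $S$.

A vorticity field $\bm\eta(\bm r)$ in a stress field $\hat\sigma(\bm r)$
has the energy density
$\frac12\bm\eta\cdot(\tr\hat\sigma-\hat\sigma)\bm\eta$. Expanding in
orthonormal patterns $\bm f_\ell(\bm r)$ we have
\be
S_{\ell\ell'}=\int d^3r\;\bm f_\ell\cdot
(\tr\hat\sigma-\hat\sigma)\bm f_{\ell'}\,.
\ee
Overlapping patterns are thus coupled by the same stresses that give
them their stiffness. Because a vorticity field is divergence free, it
is natural to arrange the patterns along filaments. We model a filament
as a row of $L\to\infty$ segments with $m$ modes each. Two modes
overlap if their segments are at most $k$ steps apart, and
$S_{\ell\ell'}=0$ otherwise. We take the allowed elements of the
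symmetric matrix $S$ as independent coordinates.

The counterpart of the flat distribution of Ref.~\cite{sr} gives equal
weight to all stable $S$ with a prescribed mean stress $\tr S$, in the
spirit of the force-network ensemble \cite{snoeijer}. Up to an overall
scale factor, whose fluctuations vanish for $L\to\infty$, this is the
case $\nu=0$ of
\be\label{flat}
P(S)\propto(\det S)^\nu\,e^{-\tr S/\sigma_0}\,,\qquad S>0\,.
\ee
For $m=1$, $k=\nu=0$ we recover independent positive stresses with a
flat distribution near zero. We allow any fixed $\nu\ge0$, because the
counting of force-balanced configurations introduces a Jacobian
$\det S$, which suppresses soft modes \cite{gurarie}. We use units
$\sigma_0=\zeta=1$. By $\NN(\omega)$ we denote the mean fraction of
vortex modes below $\omega$, by $g_\eta=d\NN/d\omega$ their DOS, and by
$\bar\omega^2=km+(m+1)/2+\nu$ their mean-square frequency.

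For strong overlap, $m\to\infty$, the Green's function
$\psi(z)=\int d\NN/(z+2\omega^2/m)$, $z>0$, is the positive root of
(Appendix B)
\be\label{cubic}
z\,\psi\,(1+k\psi)\,[1+(k+1)\psi]=1\,.
\ee
Compact clusters ($k=0$) have $\psi\sim z^{-1/2}$ at small $z$, which
is the constant DOS of a Wishart matrix. For every $k\ge1$ we have
instead $\psi\simeq[k(k+1)z]^{-1/3}$. For $\omega\ll\bar\omega$ this
means
\be\label{law}
\NN(\omega)\simeq a_k\Big(\frac{\omega}{\bar\omega}\Big)^{4/3},\quad
a_k=\frac{3\sqrt3}{4\pi}\Big[\frac{(2k+1)^2}{k(k+1)}\Big]^{1/3}.
\ee
Even the amplitude hardly depends on the range: $a_1=0.68$ and
$a_\infty=0.66$. For $k=1$ Cardano's formula gives the whole spectrum,
\begin{align}
g_\eta(\omega)=\frac{3\sqrt3\,x^{1/3}}{\pi\omega_{\max}}
\Big[&\big(1+\sqrt{1-x^4}\big)^{1/3}\nonumber\\
&-\big(1-\sqrt{1-x^4}\big)^{1/3}\Big],\label{dos}
\end{align}
where $x=\omega/\omega_{\max}\le1$ and
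$\omega_{\max}^2=2\sqrt3\,\bar\omega^2$.

To see how far down this law extends we need finite $m$. For $k=1$ the
model can be solved for every $m$ (Appendix C). Dyson's characteristic
function \cite{dyson}
\be\label{phi}
\varphi(s)=\int d\NN(\omega)\,\ln(1+s/\omega^2)\,,\qquad s>0\,,
\ee
which determines the DOS, equals
$\frac1m\av{\sum_i\ln(1+1/t_i)}$. The average is over $m$ positive
variables with the weight
\be\label{gas}
\prod_{i<j}|t_i-t_j|\;\prod_{i=1}^m
\frac{t_i^{m/2+\nu}\,e^{-st_i}}{(1+t_i)^{m/2}}\,.
\ee
With $p=(s/2m)^{1/3}$ this yields, for all $m$, $\nu$ and $s$,
\be\label{bounds}
-4p^3-\frac{3(1+2\nu)}{m}\,p\;\le\;\varphi(s)-3p^2\;\le\;4p^3\,.
\ee
It follows (Appendix E) that Eq.~(\ref{law}), including its amplitude,
holds throughout the window
\be\label{window}
\omega_*\ll\omega\ll\bar\omega\,,\qquad\omega_*=\bar\omega\,m^{-3/2}\,.
\ee
Below it we find for $\nu=0$, uniformly in $m$,
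\be\label{low}
\NN(\omega)=\frac{3m+1}{2}\,\frac{\omega^2}{\bar\omega^2}
\Big[1-O\big((\omega/\omega_*)^{2/3}\big)\Big].
\ee
The lower end of the window is therefore sharp, and the linear DOS of
Ref.~\cite{sr} reappears below $\omega_*$. A Jacobian factor destroys
this linear part: for $\nu>0$ we obtain $\NN=o(\omega^2)$. It leaves
the $\omega^{1/3}$ part unchanged.

The exponent is not peculiar to the flat distribution. If many bonds
contribute to each $S_{\ell\ell'}$, a natural choice is the Gaussian
orbital model \cite{wegner79}, restricted to stable configurations,
\be\label{gauss}
P(S)\propto\exp\big[-\tfrac m4\tr(S+d)^2\big],\qquad S>0\,.
\ee
Here $d\ge0$, so that the mean stress before the restriction is zero or
destabilizing. For $k=1$ we show in Appendix D that
\be\label{twosided}
c_-\,\omega^{4/3}\le\NN(\omega)\le c_+\,\omega^{4/3}\,,
\qquad\omega\le1\,,
\ee
for every limit point of $\NN$ as $m\to\infty$. The constants $c_\pm>0$
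depend only on $d$.

Equations (\ref{cubic})--(\ref{twosided}) are our main result. The
value of the exponent can be understood as follows. A single segment
feels the stability constraint like a compact cluster, and its response
at imaginary frequency is $\varphi'(s)\sim U^{-1/2}$, where $U$ is its
inertial stiffness. For an isolated cluster $U=s$. In a filament a slow
motion drags many other segments along, and $U$ is of the order of
$\varphi(s)$. Hence $\varphi'\sim\varphi^{-1/2}$ and
$\varphi\sim s^{2/3}$. Appendix D turns this argument into
inequalities.

Before turning to the specific heat we relate these results to earlier
work on random matrices. Dean and Majumdar \cite{dean} treated a dense
Gaussian matrix constrained to be positive, which is the case $k=0$ of
(\ref{gauss}) and has a constant DOS. The ensemble (\ref{flat}) is
known in statistics as a $G$-Wishart distribution, and we use its
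standard factorization properties \cite{dawid,lauritzen}. For $m=k=1$
it is one of Dyson's solvable chains \cite{dyson}. Our solution extends
his method by means of a relation between Wishart and Kummer matrices
of the kind studied in Ref.~\cite{piliszek}. Grabsch and Texier
\cite{grabsch} found a related matrix model for multichannel Dirac
wires, in which the exponent varies with the mean mass. The function
(\ref{dos}) occurs, with $\omega$ in place of $\omega^2$ as the
eigenvalue, in a mean-field model of disordered bosons \cite{lueck}. A
cube-root cusp also appears in the singular values of a non-Hermitian
random matrix shifted to its spectral edge \cite{cipolloni}. Here no
such adjustment is made, and the singularity is selected by stability.
We are not aware of an earlier determination of the DOS of
(\ref{flat}) or (\ref{gauss}) for filaments with $m>1$.

The specific heat of $N_\eta$ vortex modes is
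\be\label{heat}
\Delta C=N_\eta k_B\!\int\! d\NN\,
c\Big(\frac{\hbar\omega}{k_BT}\Big),\quad
c(x)=\frac{x^2e^x}{(e^x-1)^2}\,.
\ee
A law $\NN\propto\omega^\alpha$ produces the factor
$\alpha\Gamma(\alpha+2)\zeta_R(\alpha+1)$, where $\zeta_R$ is Riemann's
function. With $k_B\bar T=\hbar\bar\omega$ and $T_*=\bar Tm^{-3/2}$ we
obtain for $k=1$, $\nu=0$
\be\label{ct}
\frac{\Delta C}{N_\eta k_B}\simeq
\begin{cases}
7.21\,(3m+1)\,(T/\bar T)^2, & T\ll T_*\,,\\[2pt]
3.58\,(T/\bar T)^{4/3}, & T_*\ll T\ll\bar T\,.
\end{cases}
\ee
For $k_BT\ll\hbar\Omega$ the total specific heat is, to leading order,
the sum of (\ref{ct}) and the Debye term of the relaxed moduli
(Appendix A).

The exponent $4/3$ is close to the value 1.3 of dry silica
\cite{lasjaunias}. The value 1.2 of the OH-rich sample lies between
those for compact clusters and for filaments. We have not fitted the
data, and $N_\eta$, $m$ and $\bar\omega$ remain material parameters.
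Two decades between $T_*$ and $\bar T$ require $m\approx20$, and a
clean power law requires more. Equations (\ref{srdos}) and (\ref{ct})
can be distinguished experimentally. In the former the logarithmic
slope of $\Delta C(T)$ drifts through 1.3 on its way to 1, whereas in
the latter it settles at $4/3$.

We finally state the limits of our treatment. We have taken over the
vortex description, which is itself under debate \cite{lerner24}. The
filament geometry and the ensembles (\ref{flat}) and (\ref{gauss}) are
assumptions and have not been derived from a quench. Patterns that
overlap in all three directions are not covered, and no harmonic theory
accounts for acoustic saturation or echoes. Within the model, stability
alone converts a featureless stress distribution into a specific heat
with a fixed exponent between 1 and 2.

\section{End Matter}

\subsection{Appendix A: Hybridization with the waves}

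The product formula $c(x)=\prod_{n\ge1}[1+x^2/(2\pi n)^2]^{-2}$ shows
that $c$ is decreasing and convex as a function of $x^2$. By Peierls'
inequality, the sum of a convex function over the eigenvalues of a
symmetric matrix is at least its sum over the diagonal elements. In the
basis of the modes for $B=0$ the coupling is off-diagonal. This proves
(\ref{peierls}).

For diagonal $S$ let $b_\ell$ be the rows of $B$. Stability implies
$K\ge\sigma_\ell b_\ell b_\ell^\tp$, that is,
$\sigma_\ell\,b_\ell\cdot K^{-1}b_\ell\le1$. With the static compliance
$b_\ell\cdot K^{-1}b_\ell=\gamma^2/\mu$ used in Ref.~\cite{sr} this
reads $\sigma_\ell/\zeta\le4\omega_0^2$.

Next put $v=Bu$, $\xi=\eta+v$ and $x=\omega/\Omega$. By Cauchy's
inequality
\be
\frac{|\xi|^2}{1+x}-\frac{|v|^2}{x}\le|\eta|^2\le
\frac{|\xi|^2}{1-x}+\frac{|v|^2}{x}\,,
\ee
where the upper bound needs $x<1$. Also
$\zeta\omega^2|v|^2/x\le x\,u\cdot K_0u$. The quadratic form
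$2\mathcal E-\omega^2(\rho_m|u|^2+\zeta|\eta|^2)$ therefore lies
between the two forms
\be
(1\mp x)\,u\cdot K_0u-\rho_m\omega^2|u|^2
+\xi\cdot S\xi-\frac{\zeta\omega^2}{1\mp x}|\xi|^2 .
\ee
Its negative directions count the $\omega_j<\omega$, and theirs count
the $\tilde\omega_j<\omega/\sqrt{1\mp x}$. The same holds for
nonpositive directions and weak inequalities. At $\omega=\omega_j$ we
get $(1-x)\tilde\omega_j^2\le\omega_j^2\le(1+x)\tilde\omega_j^2$, the
left inequality being trivial for $x\ge1$. This is (\ref{decouple}).

Let $\tilde C$ be the specific heat of the $\tilde\omega_j$, and split
the modes at $\omega_j=\delta\Omega$ with any $0<\delta<1$. Then $C(T)$
lies between the two values $\tilde C(T/\sqrt{1\pm\delta})$, up to the
exponentially small error $k_Bc(\hbar\delta\Omega/k_BT)$ per mode.

\subsection{Appendix B: Derivation of the cubic equation}

We shall use the Brascamp--Lieb inequality \cite{bl}: a density
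$e^{-H}$ with strictly convex $H$ on a convex domain obeys
$\Var f\le\av{\nabla f\cdot(H'')^{-1}\nabla f}$.

Let $Q$ be a window of at most $k+1$ consecutive segments, containing
$q$ modes. All elements of the block $S_Q$ are free. Define $W$ and $U$
by
\be\label{schur}
(S^{-1})_Q=W^{-1},\quad G\equiv[(S+s)^{-1}]_Q=(W+U)^{-1}.
\ee
By Schur's formula, $S_Q-W\ge0$ and $U\ge s$ depend only on the
elements outside $S_Q$. If these are fixed, the constraint is $W>0$,
and $\det S\propto\det W$.

We integrate by parts along $\delta W=AGW+WGA$, with a symmetric matrix
$A$ independent of $W$. This field is tangent to the boundary
$\det W=0$, so there is no boundary term. We have $GW=1-GU$, and the
map $h\mapsto XhY+(XhY)^\tp$ on symmetric matrices has the trace
$\tr X\tr Y+\tr XY^\tp$. For a weight $(\det S)^\nu e^{-H(S)}$ we thus
obtain
\begin{multline}\label{ibp}
\av{\tr(AG)\tr(GU)+\tr(AGUG)+2\nu\tr(AG)}\\
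=2\av{\tr(H'_QAGW)}\,,
\end{multline}
where $H'_Q=\partial H/\partial S_Q$.

For (\ref{flat}) we have $H'_Q=1$. Take $A=1$ and $s=mz/2$, and put
$\chi=\tr G\le q/s$ and $\theta=\tr(GU)/q\in[0,1]$. Since
$0\le\tr GUG\le\chi$, Eq.~(\ref{ibp}) gives
$\av{\theta(2+\chi)}=2+O(1/m)$.

To factorize the average write $S=\Lambda\Lambda^\tp$ with a lower
triangular $\Lambda$, which has the same band structure as $S$. The
Jacobian is a product of positive powers of the $\Lambda_{\ell\ell}$,
and $\tr S=\sum\Lambda_{\ell\ell'}^2$. Hence
$\Var\chi\le\frac12\av{|\nabla_\Lambda\chi|^2}\le2q/s^3$, and
\be\label{theta}
\av\theta=\frac{2}{2+\av\chi}+O(1/m)\,.
\ee

Let $P$ be the block of the first segment and $J$ its coupling to the
rest. Eliminating this segment subtracts $J^\tp P^{-1}J$ from free
elements of the rest. The determinant factorizes and the trace is
additive, so the remainder is distributed as a filament of length
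$L-1$, independently of $P$ and $J$. The same elimination in $S+s$
leaves the additional term $J^\tp[P^{-1}-(P+s)^{-1}]J\ge0$. Therefore
$\av\chi$ for one segment decreases with its distances from both ends.
It converges to a bulk value, which is $2\psi$. This also shows that
$\NN$ exists for $L\to\infty$.

Finally, the Gaussian weight $e^{-\eta\cdot S\eta/2}$ defines a Markov
chain of order $k$. It is the product of its marginals on the windows
of length $k+1$, divided by those on the intersections of successive
windows. Hence \cite{lauritzen}
\be
S=\sum_{|Q|=k+1}W_Q-\sum_{|Q|=k}W_Q\,.
\ee
Multiplying by $(S+s)^{-1}$ and taking the trace shows that
$s\tr(S+s)^{-1}$ is the same signed sum of the numbers $q\theta$. With
(\ref{theta}) this becomes
\be
z\psi=\frac{k+1}{1+(k+1)\psi}-\frac{k}{1+k\psi}+O(1/m)\,.
\ee
For $m\to\infty$ this is Eq.~(\ref{cubic}), whose positive root is
unique.

\subsection{Appendix C: Exact solution for finite overlap}

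{\it Stationary distribution.} Let $k=1$, $b=m/2$, $J_j=S_{j,j+1}$, and
let $P_j$ be the successive pivots of the elimination,
\be\label{pivot}
S_{j+1,j+1}=P_{j+1}+J_j^\tp P_j^{-1}J_j\,.
\ee
Substitute $J_j=P_j^{1/2}X_j$. In the ensemble (\ref{flat}) all $P_j$
and $X_j$ are then independent, with the weights
$(\det P)^{b+\nu}e^{-\tr P}$ (for $j<L$) and $e^{-\tr X^\tp X}$. The
pivots of $S+s$ are $P_j+V_j$, where $V_j=s+Y_j$, $Y_1=0$ and
\begin{align}
Y_{j+1}&=J_j^\tp[P_j^{-1}-(P_j+V_j)^{-1}]J_j\label{rec}\\
&=X_j^\tp(1+\Theta_j)^{-1}X_j\,,\quad
\Theta_j=P_j^{1/2}V_j^{-1}P_j^{1/2}.\nonumber
\end{align}
Thus $\ln\det(1+sS^{-1})=\sum_j\ln\det(1+\Theta_j^{-1})$.

By rotation invariance of $P_j$ and $X_j$, the spectra of
$Y_j,\Theta_j,Y_{j+1},\dots$ form a Markov chain. Given $Y_j$, the
spectrum of $\Theta_j$ is that of $V_j^{-1/2}P_jV_j^{-1/2}$, a matrix
with the weight $(\det\Theta)^{b+\nu}e^{-\tr(s+Y_j)\Theta}$. Given
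$\Theta_j$, the spectrum of $Y_{j+1}$ is that of a Wishart matrix with
the weight $(\det Y)^{-1/2}e^{-\tr(1+\Theta_j)Y}$. These are the two
conditional distributions of the single weight
\be
(\det Y)^{-1/2}(\det\Theta)^{b+\nu}e^{-\tr(Y+s\Theta+Y\Theta)}\,,
\ee
whose marginals are therefore stationary. Integration over $Y$ gives
the factor $\det(1+\Theta)^{-b}$, so the eigenvalues of $\Theta$ have
the weight (\ref{gas}). Starting with a stationary $Y_1$, and the
different weight of $P_L$, change the mean log-determinant only by
$O(1)$ as $L\to\infty$. This proves the representation of $\varphi$.

{\it Proof of (\ref{bounds}).} Put $z=2s/m=4p^3$, $\kappa=(1+2\nu)/m$,
$h_i=1/(t_i+x)$ and $R(x)=\av{\sum h_i}/m$, with $R_0=R(0)$ and
$R_1=R(1)$. The one-body potential in (\ref{gas}) is
$w(t)=st-(b+\nu)\ln t+b\ln(1+t)$. Integrating by parts along
$\delta t_i=1$ gives $(1+\nu/b)R_0=R_1+z$. Since
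$1/(1+t)\le\ln(1+1/t)\le1/t$,
\be\label{r1}
R_1\le\varphi\le R_0\le R_1+z\,.
\ee
For $\nu>0$ the same identity gives $\varphi\le s/\nu$. Hence
$\int d\NN/\omega^2\le1/\nu$ and $\NN=o(\omega^2)$.

Integrating along $\delta t_i=h_i$ gives
$\av{(\sum h_i)^2+\sum h_i^2+2\sum h_iw'(t_i)}=0$. We expand in partial
fractions and eliminate $R_0$. For $x>1$ and $r=x(x-1)$ the result is
\be\label{loop}
R_1=z(x-1)+R-r\Big[R^2+zR+\frac{2\nu R}{mx}+E\Big],
\ee
with $m^2E=\Var\sum h_i+\av{\sum h_i^2}$. On the domain of ordered
$t_i$ the pair interaction is convex, and $w''\ge b/[t^2(1+t)]$. The
Brascamp--Lieb inequality gives
$\Var\sum h_i\le\av{\sum h_i^4t_i^2(1+t_i)}/b\le2R$. Thus
$0\le E\le R\,(2/m^2+1/mx)$, and
\be
\Delta R-rR^2\le R_1-z(x-1)\le R-rR^2\,,
\ee
where $\Delta=1-r(z+2/m^2+\kappa/x)$.

The right-hand side is at most $1/[4(x-1)^2]$, so
\be\label{upper}
R_1\le\min_{y>0}\Big(zy+\frac1{4y^2}\Big)=3p^2\,.
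\ee
For the lower bound note that $2rR-\Delta$ is negative at $x=1$ and
positive at large $x$. At a zero the left-hand side equals
$\Delta^2/4r\ge(2\Delta-1)/4r$. With $y=x-\frac12$ we get
\be
R_1\ge zy+\frac1{4y^2}-\frac{\kappa}{2y}-z-\kappa^2\,.
\ee
If $\kappa<p$ we use $\kappa/2y\le\delta/4y^2+\kappa^2/4\delta$ with
$\delta=\kappa/2p$, and find $R_1\ge3p^2-3\kappa p-z$. If $\kappa\ge p$
this bound is trivial. Together with (\ref{r1}) this proves
(\ref{bounds}).

{\it Proof of (\ref{low}).} Let $\nu=0$ and $\epsilon=m^2s\ll1$. Given
all other elements, $S_{\ell\ell}$ is a shifted exponential variable,
with a density bounded by 1. By Wegner's spectral averaging
\cite{wegner81}, the mean density $\rho(\lambda)$ of the eigenvalues
$\lambda=\omega^2$ obeys the same bound, $\rho\le1$.

In the variables $y_i=st_i$ we have $m\varphi=I/Z$, with
$I(s)=\av{O_se^{-bO_s}}_0$, $Z(s)=\av{e^{-bO_s}}_0$ and
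$O_s=\sum\ln(1+s/y_i)$. The subscript denotes the weight
$\prod|y_i-y_j|\,e^{-\sum y_i}$. From $-s\,\partial_s\ln Z=bmR_1$ and
(\ref{upper}) we get $0\le1-Z=O(\epsilon^{2/3})$. With (\ref{bounds})
this gives $\varphi=I/m+O(s\epsilon^{1/3})$.

In this weight the smallest variable $y_1$ is exponential with rate
$m$. It is independent of the gaps $y_i-y_1$, and integration by parts
gives $\av{\sum_{i>1}(y_i-y_1)^{-1}}_0=m-1$. Let $O'_s$ be the part of
$O_s$ with $i>1$. It satisfies $\frac12O'_{2s}\le O'_s\le O'_{2s}$ and
$O'_{2s}\le2s\sum_{i>1}(y_i-y_1)^{-1}$. The terms of $I(s)-I(2s)/2$
with a prefactor $O'$ therefore have a nonnegative sum. In the others
we use Jensen's inequality for the gaps, and obtain
\begin{multline}
I(s)-\tfrac12I(2s)\ge(1-\epsilon)\,ms\\
\times\int_0^\infty\!dx\,e^{-msx}\big[f(x)-\tfrac12f(x/2)\big],
\end{multline}
with $f(x)=(1+1/x)^{-b}\ln(1+1/x)$. The bracket is nonnegative. We keep
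only $x<X=m/\sqrt\epsilon$, where its integral is
$\int_{X/2}^Xf\,dx=\ln2-O(\sqrt\epsilon)$. Hence
$\varphi(s)-\frac12\varphi(2s)\ge s[\ln2-O(\epsilon^{1/3})]$.

On the other hand,
\be
\varphi(s)-\tfrac12\varphi(2s)=\frac12\int d\lambda\,\rho(\lambda)
\ln\frac{(\lambda+s)^2}{\lambda(\lambda+2s)}\,,
\ee
which would equal $s\ln2$ for $\rho\equiv1$. The logarithm is positive,
and at least $\ln\frac43$ for $\lambda\le s$. It follows that
$0\le\int_0^s(1-\rho)\,d\lambda=O(s\epsilon^{1/3})$, which is
(\ref{low}).

\subsection{Appendix D: Gaussian stresses}

We keep the definitions (\ref{schur}), (\ref{pivot}) and (\ref{rec}),
with $Q$ a single segment. We write $\tau=\tr/m$, $D_j=S_{jj}+d$,
$\theta=\tau(GU)$, and take $0<s\le1$. The symbols $\lesssim$ and
$\asymp$ denote bounds with constants that depend only on $d$. Terms
that vanish for $m\to\infty$ at fixed $s$ are omitted.

{\it Preliminaries.} The change of variables from $S$ to $(P_j,J_j)$
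has unit Jacobian, and the constraint is $P_j>0$. Integrating over the
$J_j$ gives a transfer kernel for the $P_j$. Relative to the finite
measure $e^{-m\tr(P+d)^2/4}dP$ it is bounded and strictly positive. By
the Perron--Frobenius (Jentzsch) theorem the variables become
stationary far from the ends. The same holds for $G$ and $Y_j$, because
the resolvent at $s>0$ decays along the filament. All averages are
taken in this bulk state.

Rescaling $S$ gives $\av{\tr(S^2+dS)}=L(3m+1)$ up to end terms, so
$\av{\tau S_{jj}}\le2$. A Gaussian restricted to a convex set retains
the Gaussian concentration of Lipschitz functions \cite{ledoux}. By
rotation invariance $\av{S_{jj}}$ is a multiple of the identity.
Applying concentration to $e\cdot S_{jj}e$ on a net of unit vectors $e$
gives $\|S_{jj}\|\lesssim1$, up to tails exponentially small in $m$.
Likewise $\tau G$ and $\tau(S_{jj}+a)^{-1}$, $a>0$, have variances
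$O(m^{-2})$. We also have $\varphi'=\av{\tau G}\ge1/3$ by Jensen's
inequality.

{\it Step 1: $\varphi$ measures the inertial stiffness.} We drop the
index $j$, denote $j+1$ by a plus sign, and put $F=P^{-1}J$. The matrix
$V$ depends only on variables with indices below $j$. We integrate by
parts along $\delta P=V$, and then along $\delta J=VF$, keeping the
other pivots and couplings fixed. The weight vanishes at $\det P=0$ for
almost all $J$, so
\begin{align}
M\equiv\av{\tau(DV)}&=\av{\tau(D_+F^\tp VF)}\,,\label{w1}\\
\av{\tau(P^{-1}V)}&=M+\av{\tau(J^\tp VF)}\le2M\,.\label{w2}
\end{align}
The last step is Cauchy's inequality, combined with (\ref{w1}) and
$JD_+^{-1}J^\tp\le D$. Now $\varphi=\av{\tau\ln(1+P^{-1}V)}$ lies
between $\av{\tau[V(P+V)^{-1}]}$ and $\av{\tau(P^{-1}V)}$. Since
$P+V\le S_{jj}+s$, we obtain $\varphi\asymp M$.

{\it Step 2: second moment.} Equation (\ref{rec}) can be written as
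$Y_+=F^\tp V(P+V)^{-1}J=F^\tp VF-\Xi$, with
$\Xi=F^\tp V(P+V)^{-1}VF$. Stationarity gives
$M=\av{\tau[D_+(s+Y_+)]}$. Comparison with (\ref{w1}) yields
$\av{\tau(D_+\Xi)}=s\av{\tau D}$. From $J^\tp(P+V)^{-1}J\le D_+$ we
have $\Xi\ge Y_+D_+^{-1}Y_+$. Moreover $\tr(DYD^{-1}Y)\ge\tr Y^2$, as
one sees in the eigenbasis of $D$. Thus $\av{\tau Y^2}\lesssim s$.

The matrix $U$ is the sum of $s$, $Y$ and the mirror image of $Y$.
Therefore
\be
\av{\tau U^2}\lesssim s\,,\qquad
\av{\tau(DU)}\asymp\varphi\lesssim s^{1/2}\,.
\ee

{\it Step 3: the constraint on one segment.} Let
$\vartheta^2=\av{\theta^2}$. Equation (\ref{ibp}) with $A=U$, $\nu=0$
and $H'_Q=mD/2$ reads $\vartheta^2=\av{\tau[D(U-UGU)]}$. Because
$0\le U^{1/2}GU^{1/2}\le1$, Cauchy's inequality gives
$\tau(UGU)\le(\theta\,\tau U^2)^{1/2}$. Hence
\be\label{w3}
\vartheta^2\lesssim\varphi\lesssim\vartheta^2+(s\vartheta)^{1/2}\,.
\ee

Next choose $A=(S_{jj}+a)^{-1}$, where $a>0$ is the unique solution of
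$a=d+\av{\tau A}$. It obeys $1/(2+a)\le a\le d+1/a$, so $A\asymp1$.
This $A$ depends on $W$, which adds $-\tr A\,\tr(AGW)+O(m)$ to the left
side of (\ref{ibp}). We may also multiply the vector field by
$\theta^n$, whose derivative contributes only $O(1)$. Dividing by $m^2$
and using $(D+\av{\tau A})A=1$ we find
\be
\av{\theta^{n+1}\tau(AG)}=\av{\theta^n(1-\theta)}\,,\qquad n=0,1\,.
\ee
As $\tau(AG)\asymp\varphi'$, the case $n=0$ gives
$\vartheta\varphi'\gtrsim1$, and $n=1$ gives
$\vartheta\varphi'\lesssim1$.

{\it Step 4: integration.} Take any subsequence $m\to\infty$ along
which $\NN$ converges. By (\ref{w3}) the limiting $\varphi$ satisfies
\be
(\varphi')^{-2}\lesssim\varphi\lesssim
(\varphi')^{-2}+(s/\varphi')^{1/2}\,,
\ee
and $\varphi(0^+)=0$ by Step 2. The left inequality integrates to
$s\lesssim\varphi^{3/2}$. Inserting this on the right gives
$\varphi\,(\varphi')^2\lesssim1$. Thus $(\varphi^{3/2})'\asymp1$ and
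$\varphi\asymp s^{2/3}$.

\subsection{Appendix E: From $\varphi$ to the density of states}

With $n(\lambda)=\NN(\sqrt\lambda)$, Eq.~(\ref{phi}) gives
$n(s)\le\varphi(s)/\ln2$ and
\be\label{stieltjes}
\varphi(s)=\int_0^\infty d\lambda\,
\frac{s\,n(\lambda)}{\lambda(\lambda+s)}\,.
\ee

For the flat ensemble, (\ref{bounds}) and $n\le1$ imply
$n(\lambda)\le{\rm const}\times(\lambda/m)^{2/3}$ for all $\lambda$ and
$m$. Consider a sequence with $m^2\lambda\to\infty$ and
$\lambda/m\to0$, which is the window (\ref{window}). The increasing
functions $x\mapsto n(\lambda x)/(\lambda/2m)^{2/3}$ have convergent
subsequences. By (\ref{bounds}) and dominated convergence, every limit
has the transform (\ref{stieltjes}) equal to $3s^{2/3}$. Uniqueness of
the Stieltjes transform identifies it as $(3\sqrt3/2\pi)x^{2/3}$. This
is Eq.~(\ref{law}) for $k=1$. The same argument, applied to the
small-$z$ form of (\ref{cubic}), gives $a_k$ for all $k$. The bound on
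$n$, and $n(\lambda)\le\lambda$ for $\nu=0$, also allow us to take the
limits under the integral (\ref{heat}), which gives (\ref{ct}).

For the Gaussian ensemble we have $n(\lambda)\lesssim\lambda^{2/3}$.
The ranges $\lambda<\delta s$ and $\lambda>s/\delta$ then contribute
only $O(\delta^{1/3}s^{2/3})$ to (\ref{stieltjes}). The rest is at most
$2n(s/\delta)\ln(1/\delta)$. For small fixed $\delta$ the bound
$\varphi\gtrsim s^{2/3}$ therefore forces
$n(\lambda)\gtrsim\lambda^{2/3}$. This proves (\ref{twosided}).

\end{document}
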